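\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Canonical traces of Schubert cycles and ladder rings]{Canonical traces of minuscule Schubert cycles and zigzag ladder determinantal rings}
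\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the canonical trace of all minuscule Schubert cycles, and of the mixed ladder determinantal rings whose inside corners form a chain, over any Cohen--Macaulay base ring with a canonical module.
This extends Kimura's product formulas for Grassmannian Schubert cycles and determinantal rings.
We decide when the trace is radical, without assuming that the base is reduced.
We also show that no product formula of this kind holds for all two-sided ladders, or for all Schubert varieties.
\end{abstract}
\maketitle

\section{Introduction}

All rings in this paper are commutative, Noetherian and nonzero.
In Theorems \ref{A} and \ref{B}, part (1) uses the notation of Convention \ref{convS} and part (2) uses that of Convention \ref{convL}.

The trace ideal of the canonical module, or canonical trace, defines the non-Gorenstein locus.
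For complex Schubert varieties this locus was determined as a set by Perrin \cite{P} in the minuscule case, and by Dou \cite{D} in type A.
The ideal itself is known in far fewer cases.
Ficarra, Herzog, Stamate and Trivedi \cite{FHST} computed it for generic determinantal rings.
Building on an argument of Miyazaki \cite{Miy}, Kimura \cite{K} computed it for the Grassmannian Schubert cycles $G(X;\gamma)$ and the determinantal rings $R(X;\delta)$ over a Gorenstein normal domain, and found a product of radical ideals.

We extend this formula to two larger families, over a much more general base.
The first consists of the Schubert cycles $G_B(H)$ of all minuscule flag varieties, including those of types $D_n$, $E_6$ and $E_7$.
The second consists of the rings $R_B(Y;r)$ that we call zigzag ladder determinantal rings.
It contains the rings $R(X;\delta)$, all one-sided mixed ladder determinantal rings, and the rings of two-sided ladders whose inside corners form a chain.

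\begin{thm}\label{A} {\rm [Theorems \ref{mainS} and \ref{mainL}]}
Let $B$ be a Cohen--Macaulay ring with canonical module $\omega_B$.
\begin{enumerate}[\rm(1)]
\item The canonical trace of $G_B(H)$ is $\tr_B(\omega_B)\prod_{\kappa'<h\le\kappa}\bigl(\bigcap_{x\in\beta_h}\fp_x\bigr)$.
\item For essential $r$, the canonical trace of $R_B(Y;r)$ is $\tr_B(\omega_B)\prod_{h}\bigl(\bigcap_{k\in\cU_h}\fa_k\bigr)$.
\end{enumerate}
\end{thm}

\noindent
Assuming that $r$ is essential loses no generality; see Remark \ref{scope}.
Over a field we compute the trace of every divisorial ideal (Propositions \ref{divS} and \ref{divL}).
One-sided ladders are locally Grassmannian Schubert varieties \cite{AIJK}, so the main new case of (2) is the two-sided one.
It needs a different method from that of \cite{K}.

Following Miyazaki \cite{Miy}, a ring is called CTR if its canonical trace is radical.
Kimura characterized this property for his rings when the base is reduced.
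We remove that hypothesis in both families.

\begin{thm}\label{B} {\rm [Theorems \ref{mainS} and \ref{mainL}]}
Let $B$ be a Cohen--Macaulay ring with a canonical module.
\begin{enumerate}[\rm(1)]
\item $G_B(H)$ is CTR if and only if $B$ is CTR and either $\kappa=\kappa'$, or $B$ is reduced and $\kappa=\kappa'+1$.
\item For essential $r$, the ring $R_B(Y;r)$ is CTR if and only if $B$ is CTR and either $\lambda=0$, or $B$ is reduced and $\lambda$ is balanced.
\end{enumerate}
\end{thm}

\noindent
For one-sided ladders, being balanced is the condition $\max\lambda-\min\lambda\le1$ of \cite{K}.
For two-sided ladders it is weaker.

One would like a formula as in Theorem \ref{A} for every ladder and every Schubert variety.
This is impossible as soon as two inside corners fail to form a chain.

\begin{thm}\label{C} {\rm [Example \ref{counter}]}
Over any field, the canonical trace of the ring defined by the $2$-minors of a generic $4\times4$ matrix with two opposite corner entries removed is not a product of radical ideals.
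The same holds for a local ring of a Schubert variety in the variety of complete flags in $8$-space.
\end{thm}

\noindent
We do not determine the canonical trace of general two-sided ladders or general Schubert varieties, and we do not treat Lagrangian Grassmannians.

Section 2 reduces the canonical trace over an arbitrary base to computations over $\Z$ and over fields.
Section 3 proves part (1) of Theorems \ref{A} and \ref{B}.
Section 4 proves part (2) by presenting the ladder rings as invariant rings of quivers, and ends with examples.

\section{Basic facts on base change}

This section isolates what is needed to change the base ring.
For an abelian group $N$ and a ring $B$ we write $N_B=N\otimes_\Z B$.
The letter $K$ always denotes a field.

\begin{dfn}
The \emph{trace} $\tr_R(M)$ of an $R$-module $M$ is the sum of the images of all homomorphisms $M\to R$.
Let $R$ be Cohen--Macaulay with a canonical module $\omega_R$, that is, a finitely generated module all of whose localizations are canonical.
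The \emph{canonical trace} $\tr_R(\omega_R)$ can be computed locally, so it does not depend on the choice of $\omega_R$.
The ring $R$ is \emph{CTR} if this ideal is radical.
\end{dfn}

The next result is an integral version of the tensor product formula in \cite[Section 4]{HHS}.

\begin{prop}\label{base}
Let $A=\bigoplus_{n\ge0}A_n$ be a graded ring with $A_0=\Z$, and let $W,W'$ be finitely generated graded $A$-modules.
Assume that $A$, $W$ and $W'$ are $\Z$-free.
Let $W\times W'\to A$ be a homogeneous $A$-bilinear pairing, and let $\ft$ be the ideal generated by its values.
Suppose that for every field $K$ the ring $A_K$ is a Cohen--Macaulay domain, $W_K$ is a canonical module of $A_K$, and the pairing identifies $W'_K$ with $\Hom_{A_K}(W_K,A_K)$.

If $B$ is Cohen--Macaulay with canonical module $\omega_B$, then $W\otimes_\Z\omega_B$ is a canonical module of $A_B$, and its trace is $\tr_B(\omega_B)\,\ft A_B$.
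\end{prop}

\begin{proof}
We use the fact that a map of finitely generated free abelian groups is split injective if it is injective after tensoring with every field.

The modules $A_B$ and $W_B$ are flat over $B$.
By the formulas for depth and type in \cite[Proposition 1.2.16]{BH}, the ring $A_B$ is Cohen--Macaulay and $W\otimes\omega_B$ is locally maximal Cohen--Macaulay of type one.
Let $w$ be a member of a homogeneous $\Z$-basis of $W$.
Multiplication by $w$ gives a map $A\to W$ that is injective over every field, hence split injective over $\Z$.
So $W\otimes\omega_B$ contains the faithful module $A\otimes\omega_B$.
It is therefore canonical by \cite[Proposition 3.3.13]{BH}.

Take a graded free presentation $F_1\to F_0\to W\to0$.
The complex $0\to W'\to F_0^*\to F_1^*$ is exact after tensoring with any field.
Hence, in each degree, both $W'\to F_0^*$ and $F_0^*/W'\to F_1^*$ are split injective over $\Z$.
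The complex thus stays exact after tensoring with $B$, which means that $\Hom_A(W,A_B)=W'_B$.
By adjunction,
$$\Hom_{A_B}(W\otimes\omega_B,A_B)=\Hom_B(\omega_B,W'_B)=W'\otimes_\Z\Hom_B(\omega_B,B).$$
Evaluating these homomorphisms gives the formula.
\end{proof}

\begin{cor}\label{ctr}
Keep the assumptions of Proposition \ref{base}.
\begin{enumerate}[\rm(1)]
\item If $\ft=A$, then $A_B$ is CTR if and only if $B$ is CTR.
\item If $\ft\subseteq A_{>0}$ and $A_B$ is CTR, then $B$ is reduced and CTR, and $\ft A_K$ is radical for some field $K$.
\item If $B$ is reduced and CTR, $A/\ft$ is $\Z$-free, and $\ft A_K$ is radical for every field $K$, then $A_B$ is CTR.
\end{enumerate}
\end{cor}

\begin{proof}
Put $\fc=\tr_B(\omega_B)$.
A reduced ring embeds in a finite product of fields.
So if $C$ is reduced, then $A_C$ is reduced, and under the assumptions of (3) so is $(A/\ft)_C$.
Taking $C=B/\fc$ shows that $\fc A_B$ is radical if and only if $\fc$ is.
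This proves (1).
In (3), the ring $A_B/\ft A_B$ is $B$-free, so $\fc\ft A_B=\fc A_B\cap\ft A_B$ is an intersection of radical ideals.

In (2), a nilpotent element of $B$ lies in the radical ideal $\fc\ft A_B$, whose part of degree zero vanishes.
Thus $B$ is reduced, and localizing $B$ at a minimal prime gives the field $K$.
Let $b\in\sqrt{\fc}$.
For every $f\in\ft$ we have $bf\in\fc\ft A_B\subseteq\fc A_B$.
Since $\ft A_K\ne0$ for every field $K$, the coordinates of the elements of $\ft$ in a $\Z$-basis of $A$ generate the unit ideal of $\Z$.
Hence $b\in\fc$.
\end{proof}

\begin{rem}
Let $B$ be any ring and $P$ a prime ideal of $A_B$.
By flatness and the case of a field, $(A_B)_P$ is Gorenstein if and only if $B_{P\cap B}$ is Gorenstein and $P\not\supseteq\ft A_B$.
So the results below also extend the description of the non-Gorenstein locus in \cite[Theorem 1.1]{K}.
\end{rem}

\section{Minuscule Schubert cycles}

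The argument of Miyazaki and Kimura decomposes the canonical class into levels and multiplies opposite levels by a binomial straightening relation.
We show that it can be carried out using only the coloured poset of a minuscule weight.

\begin{conv}\label{convS}
Fix a minuscule weight $\varpi$ of a simply laced Chevalley group.
Every minuscule flag variety arises in this way.
We use the following facts from \cite{Pr,Se}; see also \cite{P}.
\begin{enumerate}[(M1)]
\item There is a ranked poset $H_0$ with a least element, coloured by simple roots, in which each colour class is a chain.
Its order ideals $\mu$ index the Schubert varieties, compatibly with inclusion.
The Pl\"ucker coordinate $p_\mu$ has weight $-\varpi$ plus the sum of the colours of the elements of $\mu$.
\item For an order ideal $H$, let $G_B(H)=G_\Z(H)_B$ be the homogeneous coordinate ring of the corresponding Schubert scheme over $B$.
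The \emph{standard monomials} $p_{\mu_1}\cdots p_{\mu_n}$ with $H\supseteq\mu_1\supseteq\dots\supseteq\mu_n$ form a $B$-basis.
Each standard monomial $p_\mu p_\nu$ occurring in a product $p_\alpha p_\beta$ has $\mu\supseteq\alpha\cup\beta$.
For $H'\subseteq H$, the ring $G_B(H')$ is the quotient of $G_B(H)$ by the $p_\mu$ with $\mu\not\subseteq H'$.
\item $G_K(H)$ is a Cohen--Macaulay normal domain.
\end{enumerate}
Fix $H\ne\emptyset$ and call its maximal elements \emph{peaks}.
Give the least element rank $1$, and let $\kappa$ and $\kappa'$ be the largest and smallest rank of a peak.
For $x\in H$, let $\fp_x$ be the ideal generated by the $p_\mu$ with $x\in\mu$.
It is prime when $B$ is a field.
For a nonempty order ideal $\beta\subseteq H$, put
$$J(\beta)=(p_\mu\mid\mu\supseteq\beta)=\bigcap_{x\in\beta}\fp_x.$$
Both sides are spanned by the standard monomials with $\mu_1\supseteq\beta$.

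For an integer function $d$ on the peaks, let $\beta_h(d)$ be the set of $x\in H$ for which there are peaks $c,c'\ge x$ with $d(c')<h\le d(c)$.
We write $\beta_h=\beta_h(\rk)$.
For a Grassmannian, $H$ is a Young diagram, and the numbers $\rk(c)+1$ are the $\kappa_i$ of \cite{K}.
\end{conv}

Let $\hat H$ be $H$ with a new least element $\hat0$ of rank $0$.
To a standard monomial $p_{\mu_1}\cdots p_{\mu_n}$ attach the function $g$ with $g(\hat0)=n$ and $g(x)=\#\{i\mid x\in\mu_i\}$, and denote the monomial by $\theta_g$.
This is a bijection onto the order-reversing maps $\hat H\to\N$.
Put $\phi(g)=\sum_xg(x)\rk(x)$.

\begin{lem}\label{straight}
\begin{enumerate}[\rm(1)]
\item The product $\theta_g\theta_{g'}$ is $\pm\theta_{g+g'}$ plus a combination of monomials $\theta_{g''}$ with $\phi(g'')>\phi(g+g')$ and $g''(c)\ge(g+g')(c)$ for every peak $c$.
\item If $\alpha\cup\beta=H$, then $p_\alpha p_\beta=\pm p_Hp_{\alpha\cap\beta}$.
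\end{enumerate}
\end{lem}

\begin{proof}
We may take $B=\Z$.
Let $p_\mu p_\nu$ occur in $p_\alpha p_\beta$.
Compare weights, recalling that $\mu\supseteq\alpha\cup\beta$ and that colour classes are chains.
We find that $\nu\subseteq\alpha\cap\beta$, and that $\mu\setminus(\alpha\cup\beta)$ and $(\alpha\cap\beta)\setminus\nu$ have equally many elements of each colour.
Within one colour, the elements of the first set lie above those of the second.
Hence $\phi$ increases strictly unless $(\mu,\nu)=(\alpha\cup\beta,\alpha\cap\beta)$.

A peak is the largest element of its colour in $H$.
So a peak lying in $\alpha\cap\beta$ also lies in $\nu$, and the number of factors containing a given peak does not decrease.

In the domain $G_K(\alpha\cup\beta)$, the product $p_\alpha p_\beta$ is nonzero and only the term $p_{\alpha\cup\beta}p_{\alpha\cap\beta}$ survives.
As $K$ is arbitrary, the coefficient of this term is $\pm1$.
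This proves (2), and (1) follows by repeated straightening.
\end{proof}

For a function $d\ge0$ on the peaks, let $M(d)$ be the span of the $\theta_g$ with $g(c)\ge d(c)$ for all peaks $c$.
By Lemma \ref{straight}, it is an ideal and $M(d)M(d')\subseteq M(d+d')$.
The element $p_H$ is a nonzerodivisor and $M(d+1)=p_HM(d)$, so we may normalize $d$ to have minimum $0$.

\begin{prop}\label{divS}
Let $d$ have minimum $0$ and maximum $N$.
\begin{enumerate}[\rm(1)]
\item Over any ring, $M(d)M(N-d)=p_H^N\prod_{h=1}^NJ(\beta_h(d))$.
\item Over a field, the pairing $(f,f')\mapsto ff'/p_H^N$ identifies $M(N-d)$ with the dual of $M(d)$.
Hence the trace of $M(d)$ is $\prod_{h=1}^NJ(\beta_h(d))$.
The ideals $M(d)$ represent all divisor classes.
\item Over a field, $M(\rk-\kappa')$ is a canonical module.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $1\le h\le N$, let $S_h$ and $T_h$ be the order ideals generated by the peaks with $d(c)\ge h$ and with $d(c)<h$, respectively.
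A standard monomial lies in $M(d)$ exactly when $\mu_h\supseteq S_h$ for these $h$.
Thus $M(d)=\prod_hJ(S_h)$, and likewise $M(N-d)=\prod_hJ(T_h)$.

We have $S_h\cup T_h=H$ and $S_h\cap T_h=\beta_h(d)$.
Every order ideal $\mu\supseteq\beta_h(d)$ equals $(\mu\cup S_h)\cap(\mu\cup T_h)$.
Lemma \ref{straight}(2) therefore gives $J(S_h)J(T_h)=p_HJ(\beta_h(d))$.

(2) Write $R=G_K(H)$.
For a peak $c$ and $0\ne f\in R$, let $\nu_c(f)$ be the least value of $g(c)$ among the $\theta_g$ occurring in $f$.
Then $\nu_c$ is a valuation.
Indeed, choose a total order on $\Z^{\hat H}$ that is compatible with addition and compares first $g(c)$ and then $\phi(g)$.
By Lemma \ref{straight}(1), the least index occurring in a product is the sum of the least indices of its factors.

Since $p_H^N\in M(d)$, a homomorphism $M(d)\to R$ is multiplication by $f/p_H^N$ for some $f\in R$ with $fM(d)\subseteq p_H^NR$.
The element $\prod_hp_{S_h}$ of $M(d)$ has value $d(c)$ under $\nu_c$.
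Hence $\nu_c(f)\ge N-d(c)$ for all $c$, that is, $f\in M(N-d)$.
The converse follows from (1).

Finally, $R[p_H^{-1}]$ is a Laurent polynomial ring over the coordinate ring of the open Schubert cell, so it is factorial.
The class group is therefore generated by the minimal primes $\fp_c$ of $p_H$, whose valuations are the $\nu_c$.

(3) It suffices to treat $M=M(\rk+1)$.
Let $\tilde R\subseteq R[z,z^{-1}]$ be the $K[z]$-span of the elements $z^{-\phi(g)}\theta_g$, and let $\tilde M$ be the span of those with $\theta_g\in M$.
By Lemma \ref{straight}, $\tilde R$ is a ring and $\tilde M$ is an ideal.
They are positively graded if $z$ has degree $1$ and the $p_\mu$ have a large common degree.

The ring $\tilde R/z\tilde R$ is a domain graded by the normal semigroup of order-reversing maps $\hat H\to\N$, with one-dimensional components.
So it is the semigroup ring.
By \cite[Theorem 6.3.5]{BH}, its canonical module is spanned by the positive, strictly order-reversing maps.
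Since $\hat H$ is ranked, adding $\rk$ identifies this module with $\tilde M/z\tilde M$.
Thus $\tilde M$ is a faithful graded maximal Cohen--Macaulay module of type one, hence canonical.
Inverting $z$ shows that $M$ is a canonical module of $R$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{mainS}
Let $B$ be Cohen--Macaulay with canonical module $\omega_B$.
The canonical trace of $G_B(H)$ is
$$\tr_B(\omega_B)\prod_{\kappa'<h\le\kappa}J(\beta_h).$$
The ring is CTR if and only if $B$ is CTR and either $\kappa=\kappa'$, or $B$ is reduced and $\kappa=\kappa'+1$.
\end{thm}

\begin{proof}
By Proposition \ref{divS}, Proposition \ref{base} applies with $W=M(\rk-\kappa')$, $W'=M(\kappa-\rk)$ and $\ft=\prod_hJ(\beta_h)$.
This gives the formula.

If $\kappa=\kappa'$, then $\ft$ is the unit ideal.
If $\kappa=\kappa'+1$, then $\ft=J(\beta_\kappa)$ is spanned by standard monomials and is radical over every field.
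If $\kappa\ge\kappa'+2$, then over every field $\ft$ contains a power of $p_H$ but no nonzero linear form, so it is not radical.
Now apply Corollary \ref{ctr}.
\end{proof}

\begin{ex}
For a spinor variety, $H$ is the shifted diagram of a strict partition $(\ell_1,\ell_2,\dots)$, and a peak in row $i$ has rank $\ell_i+2i-2$.
For the partition $(\ell,1)$ with $\ell\ge3$, the canonical trace over a field is $\fp_x^{\ell-3}$, where $x$ is the second box of the first row.
\end{ex}

\section{Ladder determinantal rings}

We now turn to ladders.
In place of a straightening law we use a basis of semi-invariants of a quiver.

\begin{conv}\label{convL}
Take vertices $1,\dots,t$.
For $0<k<t$, the \emph{gap} $k$ between $k$ and $k+1$ carries a \emph{forward} arrow $k\to k+1$, or a \emph{backward} arrow $k+1\to k$, or is \emph{empty}.
The gaps $0$ and $t$ at the two ends are empty.
Write $k\preceq l$ if there is a directed path, possibly trivial, from $k$ to $l$.

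Each vertex $k$ has a finite set $\cR_k$ of rows, a finite set $\cC_k$ of columns, and an integer $r_k\ge0$.
Let $Y$ be the set of indeterminates $X_{ij}$ with $j\in\cC_k$, $i\in\cR_l$ and $k\preceq l$.
Let $Y_k$ be the matrix $(X_{ij})$ with rows $\bigcup_{k\preceq l}\cR_l$ and columns $\bigcup_{l\preceq k}\cC_l$.
The \emph{zigzag ladder determinantal ring} and its ideals $\fa_k$ are
$$R_B(Y;r)=B[Y]\Big/\sum_kI_{r_k+1}(Y_k),\qquad \fa_k=I_{r_k}(Y_k)R_B(Y;r).$$
Put
$$m_k=|\cR_k|+\sum_{k\to l}r_l,\qquad n_k=|\cC_k|+\sum_{l\to k}r_l,\qquad \lambda_k=\sum_{l=1}^k(m_l-n_l),$$
and $\lambda=(\lambda_0,\dots,\lambda_t)$, so that $\lambda_0=0$.
We call $r$ \emph{essential} if $0<r_k<\min\{m_k,n_k\}$ for all $k$.

For $d=(d_0,\dots,d_t)\in\Z^{t+1}$ and $h\in\Z$, put
$$\cU_h(d)=\{k\mid\min\{d_{k-1},d_k\}<h\le\max\{d_{k-1},d_k\}\},\qquad\cU_h=\cU_h(\lambda).$$
An empty intersection of ideals is the unit ideal.
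We call $d$ \emph{balanced} if $|d_l-d_{k-1}|\le1$ whenever $k\le l$ are joined by a directed path in either direction, including the case $k=l$.
\end{conv}

\begin{rem}\label{scope}
(1) If all arrows are forward, the $Y_k$ are rectangles with a common corner.
This gives the one-sided mixed ladder determinantal rings, among them the rings $R(X;\delta)$.

More generally, let a two-sided ladder be obtained from a matrix by removing northeast and southwest quadrants.
Suppose that one lattice path from the northwest corner to the southeast corner, with steps down and right, passes through the apexes of all these quadrants.
This is what we mean by the inside corners forming a chain.
Cut the path at the apexes, and let $\cR_k$ and $\cC_k$ be the rows and columns crossed by the $k$th piece.
Put a forward arrow at a northeast apex, a backward arrow at a southwest apex, and no arrow at a point that is both.
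Then the ladder is $Y$, and each rectangle in it lies in some $Y_k$.

(2) Inessential vertices can be removed.
If $r_k=0$, delete $k$ with its rows and columns.
If $r_k\ge\min\{m_k,n_k\}$, Laplace expansion shows that the rank condition at $k$ follows from those at its neighbours.
In that case delete $k$, compose the arrows through it, and give a copy of $\cC_k$ to each successor and a copy of $\cR_k$ to each predecessor.
The old ring is a polynomial ring over the new one.
\end{rem}

Until Proposition \ref{divL}, the vector $r$ is arbitrary.

\begin{conv}\label{convQ}
Put $E_k=B^{r_k}$.
Take a generic vector $v_j\in E_k$ for each $j\in\cC_k$, a generic covector $u_i\in E_k^*$ for each $i\in\cR_k$, and a generic matrix $s\colon E_k\to E_l$ for each arrow $k\to l$.
Let $S_B$ be the polynomial ring in all their entries, graded by the degree in the $v_j$.
The group $\Gamma=\prod_k\GL(E_k)$ acts on it.

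Let $V_k$ be the matrix whose columns are the vectors $s\cdots sv_j\in E_k$, one for each column of $Y_k$.
Let $U_k$ be the matrix whose rows are the covectors $u_is\cdots s\in E_k^*$, one for each row of $Y_k$.
The substitution $X_{ij}\mapsto x_{ij}:=u_is\cdots sv_j$ sends $Y_k$ to $U_kV_k$.

Fix an order on each set $\cR_k\sqcup\cC_k$ and call its elements \emph{steps}.
A \emph{pattern} $g$ of type $d\in\Z^{t+1}$ has one \emph{block} for each vertex $k$.
The block is a sequence of $|\cR_k|+|\cC_k|+1$ weakly decreasing vectors in $\Z^{r_k}$, with consecutive vectors separated by the steps.
We impose two conditions.
\begin{enumerate}[(P1)]
\item If $y,y'$ are consecutive and separated by a column, then $y'_1\ge y_1\ge y'_2\ge y_2\ge\cdots$.
If they are separated by a row, the same holds with $y$ and $y'$ exchanged.
\item For each gap $k$ there is a partition $\mu$ such that the last vector of block $k$ and the first vector of block $k+1$, where these exist, have the following form.
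For a forward gap it is $(d_k+\mu_1,d_k+\mu_2,\dots)$.
For a backward gap it is $(\dots,d_k-\mu_2,d_k-\mu_1)$.
For an empty gap it is $(d_k,\dots,d_k)$.
Here $\mu$ has at most $\min\{r_k,r_{k+1}\}$ parts.
\end{enumerate}
The monomial $z^g\in S_B$ is the product of the powers $v_{j,a}^{y'_a-y_a}$ and $u_{i,a}^{y_a-y'_a}$ over all steps, and of the $\mu_a$th power of the $a$th diagonal entry of $s$ over all arrows.
The diagonal starts at the top left for a forward arrow and at the bottom right for a backward arrow.
Given $d$, the monomial $z^g$ determines $g$.
Patterns and their types can be added, and $z^{g+g'}=z^gz^{g'}$.

Replacing each entry by $1$ if it is at least $h$, and by $0$ otherwise, turns $g$ into a pattern $g^h$ and $d$ into its type $d^h$.
We have $z^g=\prod_hz^{g^h}$, where almost all factors are $1$.
\end{conv}

The next lemma is in the spirit of the initial algebras of \cite{BRW} and the quiver SAGBI bases of \cite{HK}.
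Its basis elements are products of semi-invariants of the determinantal kind studied in \cite{SV}.

\begin{lem}\label{basis}
There is a monomial order, and for each pattern $g$ an element $\theta_g\in S_\Z$ with leading term $z^g$, with the following property.
Over every field, the $\theta_g$ of type $d$ form a basis of the semi-invariants of $\Gamma$ of weight $\prod_k\det_k^{d_k-d_{k-1}}$.
The sign convention is that the maximal minors of $V_k$ have weight $\det_k$.
\end{lem}

\begin{proof}
First suppose that $g$ and $d$ have entries in $\{0,1\}$.
To a vector of block $k$ with $n$ ones attach the space $\bigwedge^nE_k$.
Reading from left to right, compose the following maps.
\begin{itemize}
\item At a step, use the wedge product with $v_j$ if $n$ increases, the contraction with $u_i$ if $n$ decreases, and the identity otherwise.
\item At a forward gap with $d_k=0$, use $\bigwedge^ns$.
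\item At a backward gap with $d_k=1$, identify $\bigwedge^nE_k$ with $\bigwedge^{r_k-n}E_k^*$, apply the exterior power of the transpose of $s$, and identify back.
\item At any other gap, the adjacent spaces are zeroth exterior powers if $d_k=0$ and top exterior powers if $d_k=1$.
Identify them with the base ring.
\end{itemize}
The composite is a polynomial $\Delta_g$.
Each gap with $d_k=1$ contributes $\det_k\det_{k+1}^{-1}$ to its weight, with the missing factor omitted at the two ends.
So $\Delta_g$ has the required weight.

Use the lexicographic order in which variables met earlier in this reading are larger.
Order the entries of $v_j$ from first to last, and those of $u_i$ from last to first.
Order a forward matrix column by column from the top left, and a backward matrix row by row from the bottom right.
Apply any of the maps above to $e_1\wedge\dots\wedge e_n$.
The leading monomial of the result is the corresponding factor of $z^g$, and its coefficient is $\pm e_1\wedge\dots\wedge e_{n'}$.
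By induction, the leading term of $\Delta_g$ is $\pm z^g$.

For general $g$ put $\theta_g=\pm\prod_h\Delta_{g^h}$, choosing the sign so that the leading term is $z^g$.
These elements are linearly independent semi-invariants, homogeneous in each $v_j$, $u_i$ and $s$.
It remains to count dimensions in each multidegree.

In characteristic zero, Cauchy's formula decomposes the polynomials in an arrow into a sum over partitions $\mu$.
At each vertex, Pieri's rule then gives one summand for each sequence of highest weights satisfying (P1), with end weights as in (P2).
So the dimension is the number of patterns.
In positive characteristic, each multigraded piece of $S_K$ has a good filtration, by the Cauchy filtration \cite{ABW} and the tensor product theorem \cite[II.4.21]{J}.
The dimension of its semi-invariants is then determined by its character \cite[II.4.16]{J}, so it is the same.
\end{proof}

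Let $M(d)$ be the $B$-span of the $\theta_g$ of type $d$, and put $A=M(0)$.
Since the leading coefficients are $1$, over $\Z$ the module $M(d)$ consists of all semi-invariants of its weight.
Hence, over any $B$, the module $M(d)$ depends only on the differences $d_k-d_{k-1}$, and
\begin{equation}\label{levels}
M(d)M(d')\subseteq M(d+d'),\qquad M(d)=\prod_hM(d^h).
\end{equation}
Each $M(d^h)$ is generated over $A$ by finitely many $\Delta_g$.
Let $\epsilon^k=(0,\dots,0,1,\dots,1)$, with the first $1$ in position $k$.

\begin{lem}\label{gens}
The $B$-algebra $A$ is generated by the $x_{ij}$.
The $A$-modules $M(\epsilon^k)$ and $M(-\epsilon^k)$ are generated by the $r_k$-minors of $V_k$ and of $U_k$, respectively.
In particular, $M(\epsilon^k)M(-\epsilon^k)=I_{r_k}(U_kV_k)$.
\end{lem}

\begin{proof}
Let $A'$ be the subalgebra generated by the $x_{ij}$, and evaluate some $\Delta_g$ from the left.
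As long as all gaps passed have $d_l=0$, the current element is an $A'$-combination of wedge products of columns of the current matrix $V_l$.
This is because contracting such a column with $u_i$ gives some $x_{ij}$.

The identification $\bigwedge^nE_l\cong\bigwedge^{r_l-n}E_l^*$ exchanges wedge products and contractions.
So, as long as all gaps passed have $d_l=1$, we obtain $A'$-combinations of wedge products of rows of $U_l$.
When we evaluate from the right using the transposed maps, the two cases are exchanged.

For constant $d$ this gives $\Delta_g\in A'$, so $A=A'$.
For $d=\epsilon^k$ or $d=1-\epsilon^k$, evaluate from both sides up to block $k$.
The two results pair to an $A'$-combination of $r_k$-minors of $V_k$ or of $U_k$, respectively.
\end{proof}

The following splitting replaces the binomial relation of Lemma \ref{straight}(2).
Call a pattern \emph{full at $k$} if some vector of block $k$ has no zero entry.

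\begin{lem}\label{split}
Let $d$ be balanced, and let $g$ be a pattern of type $0$ that is full at every $k$ with $d_k\ne d_{k-1}$.
Then $g=g'+g''$ for patterns $g'$ of type $d$ and $g''$ of type $-d$.
\end{lem}

\begin{proof}
Let $[a,b]$ be the largest interval of vertices containing $k$ whose inner gaps are all forward, and put $d_k^+=\max\{d_{a-1},\dots,d_b\}$.
Define $d_k^-$ in the same way, using backward gaps and the minimum.
For $c\in\{d_{k-1},d_k\}$, let $\psi_c\colon\Z\to\Z$ send positive integers to $d_k^+$, zero to $c$, and negative integers to $d_k^-$.
Since $d$ is balanced, $d_k^+-c$ and $c-d_k^-$ lie in $\{0,1\}$.
Thus both $\psi_c$ and $\mathrm{id}-\psi_c$ are nondecreasing.

If $d_k=d_{k-1}$, apply $\psi_{d_k}$ to every entry of block $k$.
Otherwise choose a vector of the block with no zero entry, on which the two maps agree.
Apply $\psi_{d_{k-1}}$ up to that vector and $\psi_{d_k}$ from it on.
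Call the result $g'$, and put $g''=g-g'$.
Any two consecutive vectors are transformed by one and the same map, so $g'$ and $g''$ satisfy (P1).

At gap $k$, the zero entries of both adjacent vectors become $d_k$.
At a forward gap the other entries are positive and become $d_k^+=d_{k+1}^+$.
At a backward gap they are negative and become $d_k^-=d_{k+1}^-$.
At an empty gap there are no others.
So (P2) holds for $g'$ and $g''$.
\end{proof}

\begin{lem}\label{restrict}
The map $X_{ij}\mapsto x_{ij}$ is an isomorphism $R_B(Y;r)\cong A$.
If $r_k>0$, then the following hold.
\begin{enumerate}[\rm(1)]
\item $A/\fa_k$ is the ring obtained by lowering $r_k$ by one.
\item The leading monomial of each nonzero element of $\fa_k$ is $z^g$ for a pattern $g$ that is full at $k$.
\item If $d_k\ne d_{k-1}$, then $M(d)M(-d)\subseteq\fa_k$.
\end{enumerate}
\end{lem}

\begin{proof}
For now let $\fa_k$ denote the ideal $I_{r_k}(U_kV_k)$ of $A$, and let $\bar A$ be the ring $M(0)$ with $r_k$ lowered by one.
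Setting to zero all variables that involve the last basis vector of $E_k$ gives a map $\pi\colon A\to\bar A$.
It is surjective by Lemma \ref{gens}.
If $d_k\ne d_{k-1}$, each monomial of an element of $M(d)$ has nonzero weight for the scaling of that basis vector, so it is sent to zero.
Hence $\pi$ kills $M(d)M(-d)$, and in particular $\fa_k$.

By Lemmas \ref{gens} and \ref{split}, for each $g$ that is full at $k$ the ideal $\fa_k$ contains an element $\theta_{g'}\theta_{g''}$ with leading term $z^g$.
These elements, together with the $\theta_g$ for the remaining patterns, form a basis of $A$.

Deleting one zero from each vector of block $k$ is a degree-preserving bijection from the remaining patterns to the patterns for $\bar A$.
To see this, note that (P1) says that for every $h$ the number of entries $\ge h$ rises by $0$ or $1$ at a column and falls by $0$ or $1$ at a row.
The deletion does not affect these changes, nor condition (P2).

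In each degree, then, the remaining $\theta_g$ map to a generating set of $\bar A$ whose size is the rank, hence to a basis.
So $\ker\pi=\fa_k$, and the elements $\theta_{g'}\theta_{g''}$ form a basis of it.
This proves (1)--(3).

Suppose that each $r_k$ is at least the number of columns of $Y_k$.
Then we may take the $v_j$ to be distinct basis vectors, the arrows to be inclusions on their spans, and $u_i=\sum_jX_{ij}e_j^*$.
This specialization shows that the $x_{ij}$ are algebraically independent, so $A=B[Y]$.
Lowering the $r_k$ one at a time by (1) gives $A\cong R_B(Y;r)$ in general.
\end{proof}

Over a field, parts of (2) below are due to Conca \cite{C} for unmixed ladders; see \cite{G} for the Cohen--Macaulay property of mixed ones.
We prove it in the form that we need.

\begin{prop}\label{divL}
Let $r$ be essential and $d\in\Z^{t+1}$.
\begin{enumerate}[\rm(1)]
\item Over any ring,
$$M(d)M(-d)=\prod_h\Bigl(\bigcap_{k\in\cU_h(d)}\fa_k\Bigr).$$
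If $d$ is balanced, this ideal equals $\bigcap_{d_k\ne d_{k-1}}\fa_k$.
\item Over a field, $A$ is a Cohen--Macaulay normal domain, and multiplication identifies $M(-d)$ with the dual of $M(d)$.
Hence the ideal in {\rm(1)} is the trace of $M(d)$.
The modules $M(d)$ represent all divisor classes, and $M(\lambda)$ is a canonical module.
\item Over a field, the trace of $M(d)$ is radical if and only if $d$ is balanced.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $d$ be balanced and let $\mathfrak b$ be the stated intersection.
Lemma \ref{restrict}(3) gives $M(d)M(-d)\subseteq\mathfrak b$.
If $0\ne f\in\mathfrak b$, then Lemmas \ref{restrict}(2) and \ref{split} show that the leading monomial of $f$ is the leading term of a product $\theta_{g'}\theta_{g''}\in M(d)M(-d)$.
Subtracting a multiple of this product and repeating, we get $f\in M(d)M(-d)$.

For general $d$, each $d^h$ is balanced and $(-d)^{1-h}=1-d^h$.
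By \eqref{levels}, we have $M(d)M(-d)=\prod_hM(d^h)M(-d^h)$, and the formula follows.

(2) The initial algebra of $A$ is the semigroup ring of the patterns of type $0$, which are the lattice points of a rational cone.
It is normal and Cohen--Macaulay, and so is $A$ by \cite[Corollary 2.3]{CHV}.

Let $\Omega\subseteq\Spec S_K$ be the open set where every $V_k$ is surjective and every $U_k$ is injective.
The $v_j$ and the incoming arrows at $k$ form a generic $r_k\times n_k$ matrix.
The $u_i$ and the outgoing arrows form a generic $m_k\times r_k$ matrix.
By induction along the arrows, $\Omega$ is the set where both matrices have rank $r_k$ for every $k$.
Since $r$ is essential, the complement of $\Omega$ has codimension at least two.

The set $\Omega$ is the preimage of $Z=\Spec A\setminus\bigcup_kV(\fa_k)$.
Choose a nonzero $r_k$-minor of each $Y_k$, and let $f$ be their product.
The chosen columns of the $V_k$ define an equivariant map $\Omega_f\to\Gamma$.
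So $\Omega_f\cong\Gamma\times F$ for some $F$, and taking invariants gives $F=\Spec A_f$.
Thus $\Omega\to Z$ is a principal $\Gamma$-bundle, $Z$ is smooth, and $\dim A=\dim S_K-\dim\Gamma$.

This dimension formula needs only $r_l\le\min\{m_l,n_l\}$ for all $l$, so it also applies to $A/\fa_k$.
Therefore $\fa_k$ has height $m_k+n_k-2r_k+1\ge3$.

It follows that $M(d)$ is the module of sections of the line bundle on $Z$ attached to its character.
Hence it is reflexive with dual $M(-d)$.
Every line bundle on $Z$ arises in this way, since $\Omega$ has trivial Picard group and only constant units.

Finally, $\Gamma$ acts trivially on the top exterior power of its Lie algebra.
So the top forms on $Z$ correspond to the invariant top forms on $\Omega$.
The standard volume form of $\Spec S_K$ has weight $\prod_k\det_k^{n_k-m_k}$, and thus $\omega_A\cong M(\lambda)$.

(3) The ideals $\fa_k$ are prime by Lemma \ref{restrict}, so (1) gives the ``if'' part.
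Suppose that $d$ is not balanced, and choose a minimal interval $[k,l]$ violating the definition.
Then either $k=l$ and $|d_k-d_{k-1}|\ge2$, or $d_k-d_{k-1}=d_l-d_{l-1}=\pm1$ and $d_k=\dots=d_{l-1}$.
In both cases (1) shows that the trace lies in $\fa_k\fa_l$.
If the trace is radical, we therefore have
\begin{equation}\label{inclusion}
(\fa_k\cap\fa_l)\prod_{j\notin[k,l]}\fa_j\subseteq\fa_k\fa_l.
\end{equation}
Exchanging the names of the two ends if necessary, assume that $k\preceq l$.
Let $\sigma\colon E_k\to E_l$ be the composite of the arrows.

Let $E'_j$ be a hyperplane of $E_j$ for $j$ in the interval, and $E'_j=E_j$ otherwise.
Consider the linear subspace of $\Spec S_K$ on which all the vectors $v$ lie in the spaces $E'_j$ and all arrows preserve these spaces.
Let $\rho$ be its generic point, and let $\cO$ be the local ring of $S_K$ at $\rho$.

Each vertex has at most one predecessor and at most one successor in the interval.
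Since $m_j-1\ge r_j$ and $n_j-1\ge r_j$, induction along the arrows shows that at $\rho$ the image of $V_j$ is $E'_j$ and $U_j$ is injective.
Moreover, $\sigma$ induces an isomorphism $E_k/E'_k\to E_l/E'_l$.
Consequently $M(-\epsilon^l)$ and the $\fa_j$ with $j$ outside the interval generate the unit ideal of $\cO$, while $\fa_l$ does not.

Choose columns $V'$ of $V_l$ that form a basis of the cokernel of $\sigma$ at $\rho$.
Choose rows $U'$ of $U_k$ that form a basis of the dual of its kernel.
Then
$$\delta=\det\begin{pmatrix}\sigma&V'\\U'&0\end{pmatrix}\in M(\epsilon^l-\epsilon^k)$$
is a unit of $\cO$.
Also $\delta M(\epsilon^k)M(-\epsilon^l)\subseteq\fa_k\cap\fa_l$, by Lemma \ref{restrict}(3) if $k\ne l$ and by Lemma \ref{gens} if $k=l$.
Now \eqref{inclusion} yields
$$M(\epsilon^k)\cO\subseteq\fa_k\fa_l\cO\subseteq\fa_lM(\epsilon^k)\cO.$$
By Nakayama's lemma $M(\epsilon^k)=0$, a contradiction.
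\end{proof}

The main result of this section now follows.

\begin{thm}\label{mainL}
Let $r$ be essential, and let $B$ be Cohen--Macaulay with canonical module $\omega_B$.
The canonical trace of $R_B(Y;r)$ is
$$\tr_B(\omega_B)\prod_h\Bigl(\bigcap_{k\in\cU_h}\fa_k\Bigr).$$
The ring is CTR if and only if $B$ is CTR and either $\lambda=0$, or $B$ is reduced and $\lambda$ is balanced.
\end{thm}

\begin{proof}
By Proposition \ref{divL}, Proposition \ref{base} applies with $W=M(\lambda)$ and $W'=M(-\lambda)$.
This gives the formula.

The ideal $\ft$ is the unit ideal if $\lambda=0$, and lies in positive degrees otherwise.
If $\lambda$ is balanced, then over $\Z$ the ring $A/\ft$ embeds in a direct sum of the free modules $A/\fa_k$, so it is free.
Now apply Proposition \ref{divL}(3) and Corollary \ref{ctr}.
\end{proof}

We close with examples over a field.
The last one proves Theorem \ref{C}.

\begin{ex}
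(1) Take $1\to2$ with $r=(1,1)$, $|\cR_1|=1$, $|\cC_1|=3$ and $|\cR_2|=|\cC_2|=2$.
Up to polynomial variables, this is the ring $R(X;[1\,3|1\,4])$ of a $3\times5$ matrix.
Here $\lambda=(0,-1,-2)$, so the canonical trace is $\fa_1\fa_2$ and is not radical, in agreement with \cite{K}.

(2) Take $1\to2\leftarrow3$ with $r=(1,1,1)$, where $\cC_2$ is empty and the other five sets have two elements.
The ladder is a $6\times4$ matrix with two opposite $2\times2$ corner blocks removed.
Here $\lambda=(0,1,1,2)$ is balanced, so the canonical trace is $\fa_1\fa_3=\fa_1\cap\fa_3$.
The ring is CTR although $\max\lambda-\min\lambda=2$.
\end{ex}

\begin{ex}\label{counter}
Let $Y$ be a generic $4\times4$ matrix with $X_{14}$ and $X_{41}$ removed.
Its two inside corners do not form a chain.
The ring $A=K[Y]/I_2(Y)$ is generated by the monomials $x_{ij}=u_iv_j$ with $(i,j)\ne(1,4),(4,1)$; see \cite[Section 1]{G}.
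By Hall's theorem, it is spanned by the $u^\alpha v^\beta$ with $|\alpha|=|\beta|$ on which the ten linear forms
$$\alpha_i,\qquad\beta_j,\qquad\sigma=|\alpha|-\alpha_1-\beta_4,\qquad\sigma'=|\alpha|-\alpha_4-\beta_1$$
are nonnegative.

By \cite[Theorem 6.3.5]{BH}, the canonical module $\omega$ is spanned by the monomials on which all ten forms are positive.
It contains the monomials $w_0,w_1,w_2$ with exponents
$$(1111;1111),\qquad(1112;2111),\qquad(2111;1112).$$
Each form takes the value $1$ on one of these.
So $\omega^{-1}$ is spanned by the Laurent monomials with $|\alpha|=|\beta|$ on which all ten forms are at least $-1$.
Direct substitution shows that $x_{22}/w_0$ and $x_{21}^2x_{44}/w_1$ lie in $\omega^{-1}$.
Hence $x_{22}$ and $x_{21}^2x_{44}$ lie in $\tr(\omega)=\omega\omega^{-1}$.

On the other hand, $\sigma+\sigma'=\alpha_2+\alpha_3+\beta_2+\beta_3$.
This form is at least $4$ on $\omega$ and at least $-2$ on $\omega^{-1}$, hence at least $2$ on the trace.
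It equals $1$ on $x_{21}x_{44}$, which therefore lies in the radical of the trace but not in the trace.

Thus at the irrelevant maximal ideal $\fm$ the trace is neither radical nor contained in $\fm^2$.
A product of two or more proper ideals of $A_\fm$ lies in $\fm^2$.
So the trace is not a product of radical ideals.

Finally, consider the Schubert variety of complete flags in $K^8$ on which the northwest submatrices of sizes $3\times3$, $3\times5$, $5\times3$ and $5\times5$ have ranks at most $1$, $2$, $2$ and $3$.
These are the essential rank conditions of the permutation $14627358$.
The opposite cell at the permutation $46718235$ consists of the matrices with northwest block
$$\begin{pmatrix}
X_{11}&X_{12}&X_{13}&1&0\\
X_{21}&X_{22}&X_{23}&0&X_{24}\\
X_{31}&X_{32}&X_{33}&0&X_{34}\\
1&0&0&0&0\\
0&X_{42}&X_{43}&0&X_{44}
\end{pmatrix}$$
and with all other entries constant.
On this cell the four conditions say that the four maximal rectangles of $Y$ have rank at most one.
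By the Kazhdan--Lusztig lemma \cite[Section 3]{WY}, a neighbourhood of that point in the Schubert variety is the product of $\Spec A$ with an affine space.
At the origin of this product the trace is again neither radical nor contained in the square of the maximal ideal, so the same conclusion holds.
\end{ex}

\end{document}
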